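\documentclass{article}
\usepackage{amsmath,amsthm,enumerate}

\newcommand*{\bR}{\mathbf{R}}
\newcommand*{\bC}{\mathbf{C}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Int}{\mathrm{Int}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\begin{document}

\title{Saff's weighted approximation problem for convex external fields in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saff's problem asks which functions are uniform limits of weighted polynomials $w^nP_n$, $\deg P_n\le n$. For log-concave weights on the real line it was solved by Totik in 2000. We solve it for log-concave weights on $\bR^d$, without smoothness or symmetry assumptions: a continuous function is such a limit exactly when it vanishes outside the support of the weighted equilibrium measure. The interior of this support is found explicitly. The construction also gives the optimal rate $1/\log n$, both in this problem and in approximation by homogeneous polynomials on symmetric convex surfaces.
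\end{abstract}

\section{Results}

Approximation by weighted polynomials
\begin{equation}
w^nP_n,\qquad w=e^{-Q},\qquad \deg P_n\le n,\label{wp}
\end{equation}
in which the weight varies with the degree, is a basic tool in the theory of orthogonal polynomials. On the real line a uniform limit of the functions (\ref{wp}) has to vanish outside the support $S_w$ of the equilibrium measure in the external field $Q$. Saff's problem is to decide when this condition is also sufficient, see \cite{TotikLN} and \cite[Chapter VI]{ST}. For $Q(x)=|x|^\alpha$ sufficiency was proved by Lubinsky and Saff \cite{LS} for $\alpha>1$ and by Lubinsky and Totik \cite{LT} for $\alpha=1$, while it fails for $\alpha<1$. Totik \cite{TotikConvex} then proved it for every convex $Q$; see Benko \cite{Benko} for an extension.

The question makes sense in $\bR^d$, where $S_w$ is supplied by weighted pluripotential theory (Bloom's Appendix B in \cite{ST}). But the one-variable proofs obtain the zeros of $P_n$ by discretizing the equilibrium measure, and this has no counterpart for $d\ge2$. Apart from cases that reduce to one variable, the multivariate results known to us concern incomplete polynomials \cite{KSinc}, and weights connected with homogeneous polynomials \cite{Kroo}. The strongest of these is Colbrook's recent proof \cite{Colbrook} of Kro\'o's conjecture, which covers $w(x)=1/\|(1,x)\|$ for every norm on $\bR^{d+1}$. For those weights approximation takes place on the whole space, so there is no unknown support to be found.

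Our purpose is to prove the analogue of Totik's theorem in every dimension. Throughout, $Q:\bR^d\to(-\infty,\infty]$ is convex and lower semicontinuous, $Q(x)\to\infty$ as $|x|\to\infty$, and
\[D:=\Int\{Q<\infty\}\]
is not empty. Interiors are taken in $\bR^d$, the degree is the total degree, and $\|\cdot\|_K$ is the sup-norm on $K$, with $K$ omitted when it is the domain of the function. For real-valued $f$ put
\[E_n(f):=\inf_{\deg P_n\le n}\|f-w^nP_n\|_{\bR^d}.\]

Let $\cL$ be the class of plurisubharmonic functions $u$ on $\bC^d$ for which $u(z)-\log^+|z|$ is bounded above. Let
\[V_Q:=\sup\{u\in\cL:\ u\le Q\mbox{ on }\bR^d\},\]
and let $V_Q^*$ be its upper semicontinuous regularization. The equilibrium measure is $\mu_w=(dd^cV_Q^*)^d$, and $S_w\subset\bR^d$ is its support. Our construction does not use these objects. It is governed by the elementary quantities
\begin{equation}
\Lambda(x,v):=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{Q(x)-Q\bigl(x+(1-\cos\theta)v\bigr)}{1-\cos\theta}\,d\theta,\qquad x\in D,\ v\in\bR^d\label{Lxv}
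\end{equation}
(the value $-\infty$ is allowed), and
\[\Lambda(x):=\sup_{v\in\bR^d}\Lambda(x,v),\qquad G_w:=\{x\in D:\ \Lambda(x)<1\}.\]
We shall see in Section \ref{sec2} that $G_w$ is open, bounded and not empty.

\begin{Th}\label{thmain}
For a continuous function $f$ on $\bR^d$ the following are equivalent:
\begin{enumerate}[(a)]
\item $E_n(f)\to0$,
\item $f$ vanishes outside $G_w$,
\item $f$ vanishes outside $S_w$.
\end{enumerate}
Furthermore, $\Int(S_w)=G_w$, and if $w$ is continuous, then $S_w=\overline{G_w}$.
\end{Th}

For continuous $w$ this describes all uniform limits of (\ref{wp}). If $w$ jumps on $\partial D$, there may also be limits that jump there, and we do not discuss them.

Here are two cases in which $\Lambda$ can be evaluated. If $Q$ is even, then the supremum is attained at $v=-x$. To see this, use opposite subgradients of $Q$ at $\pm x\cos\theta$ and pair $\theta$ with $\pi-\theta$ in (\ref{Lxv}). Integration by parts gives
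\[\Lambda(x)=\frac2\pi\int_0^1\frac{s}{\sqrt{1-s^2}}\,\frac{d}{ds}Q(sx)\,ds.\]
Thus $G_w$ meets each line through the origin in the open Mhaskar--Rakhmanov--Saff interval of that line, cf.\ \cite[Section IV.1]{ST}. Next, let $w=t_0^{a_0}\cdots t_d^{a_d}$, $a_i\ge0$, on a simplex with barycentric coordinates $t_i$, and $w=0$ elsewhere. The mean value of $\log(1+k(1-\cos\theta))/(1-\cos\theta)$ is $\sqrt{1+2k}-1$. Hence $\Lambda(x,v)=\sum a_i(\sqrt{t_i'/t_i}-1)$ when $x+2v$ is the point of the simplex with coordinates $t_i'$, and by the Cauchy--Schwarz inequality
\[G_w=\Bigl\{x\in D:\ \sum a_i^2/t_i<\Bigl(1+\sum a_i\Bigr)^2\Bigr\}.\]

Our second result gives the rate of convergence. Let $\omega(f,\cdot)$ be the modulus of continuity. Let $\beta$ be the distance, in the sup-norm on $\bR$, of $|t|$ from the entire functions of exponential type at most 1. This is Bernstein's constant $0.2801\ldots$, see \cite{Ganzburg}, \cite{VC}.

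\begin{Th}\label{thrate}
For every compact $F\subset G_w$ there is a $C=C(w,F)$ such that
\begin{equation}
E_n(f)\le C\left(\omega\Bigl(f,\frac1n\Bigr)+\frac{\|f\|}{\log n}\right),\qquad n\ge2,\label{upper}
\end{equation}
for all continuous $f$ that vanish outside $F$. The order $1/\log n$ cannot be improved: if $Q$ is not differentiable at $x_0\in G_w$, then for every Lipschitz function $f$
\begin{equation}
\liminf_{n\to\infty}E_n(f)\log n\ge\frac{\pi\beta}2|f(x_0)|.\label{lower}
\end{equation}
\end{Th}

This theorem also applies to homogeneous polynomials. Kro\'o conjectured that on the unit sphere of any norm each continuous function is a uniform limit of sums of two homogeneous polynomials. This was proved in the plane by Benko and Kro\'o \cite{BK} and by Varj\'u \cite{Varju}, for polytopes in \cite{Varju}, for smooth norms by Kro\'o and Szabados \cite{KS} (see also \cite{TotikHom}), and in general by Colbrook \cite{Colbrook}. Rates under smoothness assumptions were given in \cite{KSJ}. We obtain Colbrook's theorem with the best possible general rate.

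\begin{Th}\label{thhom}
Let $\Sigma$ be the unit sphere of a norm on $\bR^{d+1}$. If $n\ge2$ and $f$ is continuous on $\Sigma$ and has the parity of $n$, then there is a homogeneous polynomial $h_n$ of degree $n$ with
\[\|f-h_n\|_\Sigma\le C_\Sigma\left(\omega\Bigl(f,\frac1n\Bigr)+\frac{\|f\|}{\log n}\right).\]
If $\Sigma$ has more than one supporting hyperplane at $p\in\Sigma$ and $f$ is Lipschitz, then $\|f-h_n\|_\Sigma\ge(\frac{\pi\beta}2|f(p)|-o(1))/\log n$ for all homogeneous $h_n$ of degree $n$.
\end{Th}

The plan of the proof comes from the work of Kalmykov, Nagy and Totik \cite{KNT} on Markov's inequality. There the decisive quantity is the coefficient $\Omega(K,a)$ of the inverse square root singularity of an equilibrium density at an endpoint. It is shown to be stable under monotone approximation by more regular sets, and the small exponential losses caused by the approximation are absorbed by a fast decreasing polynomial of degree $\eps n$. Here the role of $\Omega$ is played by $1-\Lambda(x,v)$, which belongs to the endpoint $x$ of the segment $[x,x+2v]$ in the field $Q$. The corresponding two steps are Propositions \ref{proploop} and \ref{propexp}.

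In place of discretization we use the Taylor coefficients of $\exp(nL(z,x))$, where $L$ is an analytic disc of affine functions whose real parts lie below $Q$. For $Q(x)=x^2$ the model is the generating function of the Hermite polynomials. Pairing an extremal disc with a loop of supporting hyperplanes goes back to Lempert \cite{Lempert}; see \cite{BLMR} for extremal ellipses in convex bodies without a weight. Local approximants built from supporting hyperplanes are glued together in \cite{KS} and \cite{TotikHom}. At the corners of $Q$ we use band-limited functions, which also figure in \cite{Colbrook}, and the Meixner--Pollaczek generating function, which was used for the weight $e^{-|t|}$ by Bizeul and Klartag \cite{BiK}. For the logarithmic rate with that fixed weight see Lubinsky \cite{Lub}.

\section{Properties of $\Lambda(x)$}\label{sec2}

We write $\sigma=\sigma(\theta)=1-\cos\theta$, and $B(a,r)$ for the closed Euclidean ball. By convexity $Q$ is locally Lipschitz on $D$, and for some $c_0,C_0>0$
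\begin{equation}
Q(x)\ge c_0|x|-C_0,\qquad x\in\bR^d.\label{growth}
\end{equation}

\begin{Lem}\label{lembasic}
The function $\Lambda$ is finite and continuous on $D$, and $G_w$ is open, bounded and not empty. Every point of $D\setminus G_w$ is a limit of points where $\Lambda>1$.
\end{Lem}

\begin{proof}
Suppose that $|x|\le M$, $Q(x)\le M$, and $Q$ has a subgradient of length at most $M$ at $x$. Then the integrand in (\ref{Lxv}) is at most $M|v|$. By (\ref{growth}) it is also at most $(M+c_0M+C_0)/\sigma-c_0|v|$. Using the first bound on a short interval around $\theta=0$ and the second one elsewhere, we get
\begin{equation}
\Lambda(x,v)\le C_M-c_0|v|/2.\label{coercive}
\end{equation}
Since $\Lambda(x,0)=0$, only $|v|\le 2C_M/c_0$ matters in the supremum. On a compact subset of $D$ one $M$ serves for all $x$, and by Fatou's lemma $\Lambda(x,v)$ is jointly upper semicontinuous. Hence the supremum is attained, and $\Lambda$ is finite and upper semicontinuous.

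If $\Lambda(x,v)>-\infty$ and $0<s<1$, then convexity gives $[x,x+2sv]\subset D$ and $\Lambda(x,sv)\ge s\Lambda(x,v)$. Therefore
\begin{equation}
\Lambda(x)=\sup\{\Lambda(x,v):\ [x,x+2v]\subset D\}.\label{inner}
\end{equation}
For such $v$ the function $\Lambda(\cdot,v)$ is continuous at $x$ by bounded convergence. So $\Lambda$ is also lower semicontinuous, and $G_w$ is open.

Let $x_*$ be a minimum point of $Q$. The choice $v=(x_*-x)/2$ shows that $\Lambda(x)\ge(Q(x)-Q(x_*))/2$, so $G_w$ is bounded. Take a ball $B(a,r)\subset D$ and put $x=(1-t)x_*+ta$, $0<t<1$. On $B(x,tr)$ we have $0\le Q-Q(x_*)\le Ct$, so the subgradients at $x$ are bounded independently of $t$. Thus $v$ may be restricted to a fixed ball, and then the integrand in (\ref{Lxv}) is at most $\min(C',Ct/\sigma)$. Hence $\Lambda(x)\to0$ as $t\to0$, and $G_w\ne\emptyset$.

Finally, let $\Lambda(x,v)\ge1$ and let $\eps>0$ be small. The slope of the convex function $s\mapsto Q(x+sv)$ over $[-2\eps,-2\eps+(1+\eps)\sigma]$ is at most its slope over $[0,\sigma]$, because neither endpoint has moved to the right. Consequently
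\[\Lambda\bigl(x-2\eps v,(1+\eps)v\bigr)\ge(1+\eps)\Lambda(x,v)>1.\qedhere\]
\end{proof}

\begin{Lem}\label{lemout}
If $x\in D$ and $\Lambda(x)>1$, then $V_Q(x)<Q(x)$.
\end{Lem}

\begin{proof}
By (\ref{inner}) there is a $v$ with $[x,x+2v]\subset D$ and $\Lambda(x,v)>1$. Let $t>0$ and $\sigma_t=\cosh t-\cos\theta$. If $u\in\cL$ and $u\le Q$ on $\bR^d$, then
\[z\mapsto u\Bigl(x+\bigl(\cosh t-\tfrac12(z+1/z)\bigr)v\Bigr)+\log|z|\]
is bounded above near $0$, so it extends to a subharmonic function on $\bC$ (or is identically $-\infty$). At $z=e^{-t}$ it equals $u(x)-t$, and the Poisson kernel of the unit disc at this point is $\sinh t/\sigma_t$. Hence
\[u(x)-Q(x)\le t-\frac{\sinh t}{2\pi}\int_{-\pi}^\pi\frac{Q(x)-Q(x+\sigma_tv)}{\sigma_t}\,d\theta.\]
The right-hand side does not depend on $u$. By bounded convergence it is $t(1-\Lambda(x,v)+o(1))$ as $t\to0$, so it is negative for small $t$.
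\end{proof}

Now fix $x_0\in D$ and a ball $B_0=B(x_0,\rho_0)\subset D$. By a minorant we mean a real affine function $\ell$ with $\ell\le Q$ on $\bR^d$. Let $\cA$ be the set of minorants with $\ell(y)\ge Q(y)-1$ for some $y\in B_0$. As $Q$ is bounded in a neighborhood of $B_0$, this is a bounded subset of the $(d+1)$-dimensional space of affine functions. Fix $M\ge1$ with $|\nabla\ell|\le M$ for $\ell\in\cA$. The supporting functions of $Q$ at points of $B_0$ belong to $\cA$, so $Q$ is $M$-Lipschitz on $B_0$.

The next proposition is a dual form of the inequality $\Lambda(x_0)<\lambda$.

\begin{Prop}\label{proploop}
Let $\lambda>\Lambda(x_0)$. There are a $\delta\in(0,\pi)$ and a bounded set of minorants which contains, for every $\ell\in\cA$, a family $\ell_\theta$, $|\theta|\le\pi$, even and piecewise continuous in $\theta$, such that $\ell_\theta=\ell$ for $|\theta|\le\delta$,
\begin{equation}
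\int_{-\pi}^\pi\nabla\ell_\theta\,d\theta=0\label{mean}
\end{equation}
and
\begin{equation}
\frac1{2\pi}\int_{\delta<|\theta|\le\pi}\frac{Q(x_0)-\ell_\theta(x_0)}{\sigma}\,d\theta\le\lambda.\label{cost}
\end{equation}
\end{Prop}

\begin{proof}
Put $\eta=\frac13\min(1,\lambda-\Lambda(x_0))$. By (\ref{coercive}) there is a $T>0$ with $\Lambda(x_0,v)\le-1$ for $|v|=T$. Choose $\delta$ so that $\sigma(\delta)T\le\rho_0$ and $\delta MT/\pi\le\eta$. Then for $|v|\le T$ the range $|\theta|\le\delta$ contributes at most $\eta$ in absolute value to $\Lambda(x_0,v)$.

The Moreau envelopes $Q_j(x)=\min_y(Q(y)+j|x-y|^2)$ are convex $C^1$ functions that increase to $Q$. Therefore the $C^1$ functions
\[\Phi_j(v)=\frac1{2\pi}\int_{\delta<|\theta|\le\pi}\frac{Q(x_0)-Q_j(x_0+\sigma v)}{\sigma}\,d\theta\]
decrease, for $|v|\le T$, to a limit that is at most $\Lambda(x_0,v)+\eta$. By compactness we can fix a $j$ for which
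\[\Phi_j(v)<\Lambda(x_0)+2\eta\quad(|v|\le T),\qquad \Phi_j(v)<-1+2\eta\quad(|v|=T).\]

Let $\ell\in\cA$. The function $\Phi_j(v)-(\delta/\pi)\nabla\ell\cdot v$ is less than $\lambda$ on $B(0,T)$, negative on the boundary, and nonnegative at $0$. So its maximum on this ball is attained at an interior point $v$. For $|\theta|>\delta$ let $\ell_\theta$ be the tangent affine function of $Q_j$ at $x_0+\sigma v$. These minorants lie in a bounded set that does not depend on $\ell$. The vanishing of the gradient at the maximum point is (\ref{mean}). Since
\[\ell_\theta(x_0)=Q_j(x_0+\sigma v)-\sigma\nabla\ell_\theta\cdot v,\]
it follows from (\ref{mean}) that the left-hand side of (\ref{cost}) equals $\Phi_j(v)-(\delta/\pi)\nabla\ell\cdot v$, which is less than $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{sec3}

The main implication is (b)$\Rightarrow$(a), and we prove it in the quantitative form (\ref{upper}). We shall use Chebyshev's inequality on lines through $a$: if $\deg P\le N$, then
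\begin{equation}
|P(x)|\le(2|x-a|/r)^N\|P\|_{B(a,r)},\qquad |x-a|\ge r.\label{cheb}
\end{equation}
The following lemma turns exponentials into polynomials.

\begin{Lem}\label{lemgen}
Let $L(z,x)=a_0+\sum_{k\ge1}a_k(x)z^k$, where $a_0$ is a constant and the $a_k$ are real affine functions. Suppose that for every real $x$ the series converges for $|z|<1$ and satisfies $\Re L(z,x)\le\varphi(x)$ there. Write $e^{L(z,x)}=\sum_{k\ge0}p_k(x)z^k$. Then for $|z|<1$ and $N\ge0$ the function $\Pi(x)=\sum_{k\le N}p_k(x)z^k$ is a polynomial of degree at most $N$, and
\[|\Pi(x)|\le\frac{e^{\varphi(x)}}{1-|z|},\qquad |e^{L(z,x)}-\Pi(x)|\le\frac{|z|^Ne^{\varphi(x)}}{1-|z|}.\]
\end{Lem}

\begin{proof}
Only the terms with $j\le k$ in $e^{a_0}\sum_j(L-a_0)^j/j!$ contribute to $p_k$, so $\deg p_k\le k$. Cauchy's estimate gives $|p_k(x)|\le e^{\varphi(x)}$, and it remains to sum geometric series.
\end{proof}

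Fix $x_0\in G_w$, let $B_0$, $\cA$, $M$ be as in Section \ref{sec2}, and put
\[\eps=(1-\Lambda(x_0))/7.\]
By (\ref{growth}) and (\ref{cheb}) there is a cube $K=[-b,b]^d\supset B_0$ such that
\begin{equation}
\|w^nP\|_{\bR^d\setminus K}\le e^{-n}\|w^nP\|_{B_0},\qquad \deg P\le n.\label{range}
\end{equation}
Constants, and the meaning of ``large $n$'', may depend on $w$ and $x_0$, but not on the $\ell$, $y$ and $f$ that occur below.

\begin{Prop}\label{propexp}
There are $\rho\in(0,\rho_0/2)$ and $c>0$ such that for large $n$ the following holds. There is a polynomial $\chi_n$ with $0\le\chi_n\le1$ on $K$ and $\chi_n\ge1-e^{-cn}$ on $B(x_0,\rho)$, and for every $\ell\in\cA$ there is a real polynomial $R_\ell$ of degree at most $(1-2\eps)n$ with
\begin{equation}
\|w^n(R_\ell-\chi_ne^{n\ell})\|_K\le e^{-cn}.\label{Rl}
\end{equation}
\end{Prop}

\begin{proof}
Take $\ell_\theta$ from Proposition \ref{proploop} with $\lambda=\Lambda(x_0)+\eps$, and set
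\[L(z,x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\ell_\theta(x)\,d\theta.\]
Then $\Re L(z,x)\le Q(x)$. The Taylor coefficients in $z$ are affine in $x$, and they are real because $\ell_\theta$ is even in $\theta$. By (\ref{mean}), $L(0,x)$ is constant. We apply Lemma \ref{lemgen} to $nL$ at $z=e^{-t}$, with $t\in(0,1)$ to be chosen. It gives a real polynomial $\Pi$ of degree at most $(\lambda+2\eps)n$ such that on $\bR^d$
\begin{equation}
w^n|\Pi|\le\frac1{1-e^{-t}},\qquad w^n\bigl|\Pi-e^{nL(e^{-t},\cdot)}\bigr|\le\frac{e^{-(\lambda+2\eps)tn}}{1-e^{-t}}.\label{Pi}
\end{equation}

The exponent here differs from the desired one by $n$ times the affine function
\[\Delta(x):=\ell(x)-L(e^{-t},x)=\frac{\sinh t}{2\pi}\int_{\delta<|\theta|\le\pi}\frac{\ell(x)-\ell_\theta(x)}{\cosh t-\cos\theta}\,d\theta.\]
Both $\ell(x_0)$ and $\ell_\theta(x_0)$ are at most $Q(x_0)$, so (\ref{cost}) gives $\Delta(x_0)\le\lambda\sinh t$. Moreover,
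\[|\nabla\Delta|\le C_1t,\qquad \|\Delta\|_K\le C_1t,\]
with $C_1$ independent of $t$ and $\ell$. Fix $\rho<\rho_0/2$ with $2C_1\rho\le\eps/2$.

There are a $\tau>0$ and, for large $n$, fast decreasing polynomials $\chi_n$ of degree at most $\eps n$ such that
\begin{enumerate}[(i)]
\item $0\le\chi_n\le1$ on $K$,
\item $\chi_n\ge1-e^{-\tau n}$ on $B(x_0,\rho)$,
\item $\chi_n\le e^{-\tau n}$ on $K\setminus B(x_0,2\rho)$.
\end{enumerate}
For instance, take Bernstein polynomials of the indicator function of $[0,2\rho^2]$ on a sufficiently long interval, and substitute $|x-x_0|^2$; see also \cite[Corollary VI.3.6]{ST}. Since $\tau$ does not depend on $t$, we can now fix $t$ so small that
\[\lambda\sinh t\le(\lambda+\eps/2)t,\qquad C_1t\le\min(\tau/2,e^{-2/\eps}).\]
Then $\Delta\le(\lambda+\eps)t$ on $B(x_0,2\rho)$, while $\chi_ne^{n\Delta}\le1$ on the rest of $K$. Hence
\begin{equation}
\chi_ne^{n\Delta}\le e^{(\lambda+\eps)tn}\quad\mbox{on }K.\label{absorb}
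\end{equation}
The Taylor polynomial $X=\sum_{k\le\eps n}(n\Delta)^k/k!$ satisfies
\[\|X-e^{n\Delta}\|_K\le(C_1t)^{\eps n}e^n\le e^{-n}.\]

Put $R_\ell=\chi_nX\Pi$. Its degree is at most $(\lambda+4\eps)n=(1-2\eps)n$, and
\[R_\ell-\chi_ne^{n\ell}=\chi_n(X-e^{n\Delta})\Pi+\chi_ne^{n\Delta}\bigl(\Pi-e^{nL(e^{-t},\cdot)}\bigr).\]
By (\ref{Pi}) and (\ref{absorb}) the left-hand side of (\ref{Rl}) is at most $(e^{-n}+e^{-\eps tn})/(1-e^{-t})$. Any positive $c<\min(\tau,\eps t)$ will do.
\end{proof}

Near a corner of $Q$ no single exponential $e^{n\ell}$ approximates $e^{nQ}$ on the scale $1/n$. The correcting factor comes from the next lemma. Its degree is low enough for the error in (\ref{Rl}) to remain negligible.

\begin{Lem}\label{lemcorner}
Let $\Psi$ be an $m$-Lipschitz function on $\bR^m$ with $|v|\le\Psi(v)\le m|v|$. For $n\ge n_0(m)$ there is a real polynomial $H$ of degree at most $\sqrt n$ such that
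\[|H|\le C_me^{\Psi}\ \mbox{ on }\bR^m,\qquad |He^{-\Psi}-1|\le\frac{C_m}{\log n}\ \mbox{ on }B\bigl(0,\sqrt{\log n}\bigr).\]
\end{Lem}

\begin{proof}
Fix a function $\kappa\ge0$ on $\bR^m$ with integral 1, with Fourier transform supported in the unit ball, and with $\kappa(u)\le C_me^{-\sqrt{|u|}}$. A constant multiple of
\[\prod_{i=1}^m\prod_{j=1}^\infty\left(\frac{\sin(aj^{-3/2}u_i)}{aj^{-3/2}u_i}\right)^2\]
with a small $a>0$ has these properties. Put $r=\sqrt{\log n}$ and $A=\frac18\log n$. Let $g=e^\Psi$ on $B(0,2r)$ and $g=0$ elsewhere, and define
\[g_A(v)=\int g(v-u/A)\kappa(u)\,du.\]
The ratio $q=g(v-u/A)e^{-\Psi(v)}$ satisfies, for large $n$,
\[0\le q\le\exp\min(m|u|/A,2mr)\le\exp\sqrt{2m^2r|u|/A}\le e^{\sqrt{|u|}/2}.\]
If $|v|\le r$, then also $|q-1|\le(m|u|/A)\max(1,q)$. Indeed, this is clear for $|u|>A$, and for $|u|\le A$ it follows from $|\log q|\le m|u|/A$. Integrating against $\kappa$ we find that $g_A$ satisfies both inequalities required of $H$.

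By Fourier inversion
\[g_A(v)=\int_{|\xi|\le A}e^{i\xi\cdot v}\gamma(\xi)\,d\xi,\qquad \int|\gamma|\le C_m(Ar)^me^{2mr}\le n.\]
For $0<|\xi|\le A$ apply Lemma \ref{lemgen} with
\[L(z,v)=\frac{\xi\cdot v}{|\xi|}\arctan z,\qquad z=i\tanh|\xi|,\qquad N=\sqrt n.\]
We may take $\varphi=\Psi$, because $|\Re\arctan z|\le\pi/4$ in the unit disc. At the chosen point $L=i\xi\cdot v$ and $1-|z|\ge e^{-2A}=n^{-1/4}$. We obtain polynomials $\Pi_\xi$ of degree at most $\sqrt n$, continuous in $\xi$, with
\[|e^{i\xi\cdot v}-\Pi_\xi(v)|\le n^{1/4}\exp(-n^{1/4})e^{\Psi(v)}.\]
Thus $H=\Re\int\Pi_\xi\gamma(\xi)\,d\xi$ differs from $g_A$ by at most $e^\Psi/n$ for large $n$.
\end{proof}

\begin{Prop}\label{propunit}
Let $r_n=\sqrt{\log n}/(8Mn)$. For large $n$ and every $y\in B(x_0,\rho/2)$ there is a real polynomial $Z_y$ of degree at most $(1-\eps)n$ with
\[\|w^nZ_y\|_K\le C,\qquad \|w^nZ_y-1\|_{B(y,2r_n)}\le\frac C{\log n}.\]
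\end{Prop}

\begin{proof}
Let $\Xi$ be the set of minorants with $\ell(y)\ge Q(y)-4Mr_n$. For large $n$ it is a compact convex subset of $\cA$, and $B(y,2r_n)\subset B(x_0,\rho)$. By (\ref{growth}) the convex set of all minorants has interior points. Such points occur arbitrarily close to a supporting function at $y$, so $\Xi$ has interior points too.

Put $m=d+1$. By John's ellipsoid theorem there are an $\ell_*\in\Xi$, an affine map $u:\bR^d\to\bR^m$ and a convex body $\Gamma$ with $B(0,1)\subset\Gamma\subset B(0,m)$ such that
\[\Xi=\{\ell_*+a\cdot u:\ a\in\Gamma\}.\]
The support function $\Psi$ of $\Gamma$ satisfies the assumptions of Lemma \ref{lemcorner}, and
\begin{equation}
\ell_*(x)+\Psi(u(x))=\max_{\ell\in\Xi}\ell(x)\le Q(x),\qquad x\in\bR^d.\label{cap}
\end{equation}
If $x\in B(y,2r_n)$, then the supporting functions at $x$ belong to $\Xi$, so equality holds in (\ref{cap}). For these $x$ we also have
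\[|nu(x)|\le n\Psi(u(x))=n(Q(x)-\ell_*(x))\le8Mnr_n=\sqrt{\log n}.\]

Take $H$ from Lemma \ref{lemcorner} and set $Z_y(x)=R_{\ell_*}(x)H(nu(x))$. Its degree is at most $(1-2\eps)n+\sqrt n$. Since $\cA$ is bounded, the equality in (\ref{cap}) gives $|u|\le\Psi(u)\le C$ on $K$. Hence $\|H(nu)\|_K\le C(Cn)^{\sqrt n}=e^{o(n)}$ by (\ref{cheb}), and (\ref{Rl}) yields
\[w^nZ_y=\chi_nw^ne^{n\ell_*}H(nu)+O(e^{-cn/2})\quad\mbox{on }K.\]
By (\ref{cap}) and the homogeneity of $\Psi$ we have $w^ne^{n\ell_*}\le e^{-\Psi(nu)}$, with equality on $B(y,2r_n)$. Both claims now follow from the properties of $H$ and $\chi_n$.
\end{proof}

\begin{proof}[Proof of (\ref{upper}) and of (b)$\Rightarrow$(a)]
Since $E_n(f)\le\|f\|$, we may assume that $n$ is large. First let $f$ vanish outside $B(x_0,\rho/2)$. Let $\nu$ be the largest odd integer not exceeding $\eps n/(4d)$. With the Chebyshev polynomial $\mathcal{T}_\nu$ form the Jackson-type kernel
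\[J(u)=c_\nu\prod_{i=1}^d\left(\frac{\mathcal{T}_\nu(u_i/2b)}{u_i}\right)^4,\qquad\int_{2K}J=1.\]
It is a nonnegative polynomial of degree at most $\eps n$. We have $|\mathcal{T}_\nu(s)|\le\min(1,\nu|s|)$ for $|s|\le1$, and $|\mathcal{T}_\nu(s)|\ge2\nu|s|/\pi$ for $|s|\le1/\nu$. Therefore
\begin{equation}
\int_{2K}|u|^2J(u)\,du\le\frac C{n^2},\qquad\int_{2K\setminus B(0,r_n)}J(u)\,du\le\frac{C}{n^2r_n^2}\le\frac{C'}{\log n}.\label{J}
\end{equation}
Divide $B(x_0,\rho/2)$ into finitely many Borel sets of diameter at most $r_n$ and mark a point in each. Let $y'$ be the marked point of the set containing $y$. Then
\[P_n(x)=\int_{B(x_0,\rho/2)}f(y)J(x-y)Z_{y'}(x)\,dy\]
is a polynomial of degree at most $n$. For $x\in K$
\begin{multline*}
w^n(x)P_n(x)-f(x)=\int_{B(x_0,\rho/2)}f(y)J(x-y)\bigl(w^n(x)Z_{y'}(x)-1\bigr)\,dy\\
+\int_{2K}\bigl(f(x-u)-f(x)\bigr)J(u)\,du.
\end{multline*}
Split the first integral according as $|x-y|\le r_n$ or not. By Proposition \ref{propunit} and (\ref{J}), both parts are $O(\|f\|/\log n)$. The second integral is $O(\omega(f,1/n))$ by (\ref{J}), since $\omega(f,|u|)\le(1+n|u|)\omega(f,1/n)$. Outside $K$ we have $f=0$, and $|w^nP_n|\le Ce^{-n}\|f\|$ by (\ref{range}). This proves (\ref{upper}) for such $f$.

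A compact set $F\subset G_w$ is covered by the interiors of finitely many of the balls $B(x_0,\rho/2)$. Take a Lipschitz partition of unity $\{\phi_i\}$ on $F$ subordinate to them. As $\omega(\phi_if,1/n)\le\omega(f,1/n)+C\|f\|/n$, we get (\ref{upper}) by summation. Finally, $G_w$ is bounded, so a continuous function vanishing outside $G_w$ is a uniform limit of continuous functions with compact support in $G_w$. Hence (b) implies (a).
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
If $P_n\not\equiv0$, then $\frac1n\log(|P_n|/\|w^nP_n\|)$ is admissible in the definition of $V_Q$, so on $D$
\[w^n|P_n|\le e^{n(V_Q-Q)}\|w^nP_n\|.\]
If $w^nP_n\to f$ uniformly, then the norms on the right are bounded. By Lemma \ref{lemout}, $f=0$ wherever $\Lambda>1$. Clearly $f=0$ outside $\overline D$ as well. By Lemma \ref{lembasic} and the convexity of $D$, the union of these two sets is dense in $\bR^d\setminus G_w$.
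\end{proof}

\begin{proof}[Proof of the statements on $S_w$]
We use the following known facts, see \cite[Appendix B]{ST} and \cite{Klimek}. The function $V_Q^*$ is locally bounded, and $V_Q^*\ge Q$ on $S_w$. If $\deg P_n\le n$, then $w^n|P_n|\le\|w^nP_n\|_{S_w}$ on $\bR^d$ outside a pluripolar set, and hence, by continuity, everywhere on $D$. The set $\{V_Q<V_Q^*\}$ is pluripolar and has $\mu_w$-measure zero. In particular, $\mu_w$ is carried by $\{x\in\bR^d:V_Q(x)=Q(x)\}$, and $S_w\subset\overline D$.

If $G_w\setminus S_w$ were not empty, we could approximate a continuous $f\not\equiv0$ supported in this open set. This would contradict $\|w^nP_n\|_D\le\|w^nP_n\|_{S_w}$. So $G_w\subset\Int(S_w)\subset D$. By Lemma \ref{lemout} the open set $\{\Lambda>1\}$ has measure zero, so it does not meet $S_w$. By Lemma \ref{lembasic}, no point of $D\setminus G_w$ is then interior to $S_w$. Thus $\Int(S_w)=G_w$, which also shows that (b) and (c) are equivalent.

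Now let $w$ be continuous, so that $\{Q<\infty\}=D$. For $s>1$, Lemma \ref{lemout} applied to $sQ$ shows that $\mu_{w^s}$ is carried by $\{s\Lambda\le1\}\subset G_w$. We may assume $Q\ge0$, and then the definition gives $V_Q\le V_{sQ}\le sV_Q$. Hence $V_{sQ}^*\to V_Q^*$ locally uniformly as $s\to1$, and therefore $\mu_{w^s}\to\mu_w$ in the weak$^*$ sense \cite{Klimek}. It follows that $S_w\subset\overline{G_w}$.
\end{proof}

\section{Proof of Theorem \ref{thrate}}

The estimate (\ref{upper}) was established in Section \ref{sec3}. If $Q$ is not differentiable at $x_0$, then it has a corner along some line through $x_0$. After scaling the parameter on that line and dividing by $f(x_0)$, we see that (\ref{lower}) is contained in the following local statement.

\begin{Lem}\label{lemlower}
Let $q$ and $g$ be real functions near $0\in\bR$ with
\[q(s)=q(0)+\alpha s+|s|+o(|s|),\qquad g(s)=1+O(|s|).\]
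If $P_n$ are real polynomials of degree at most $n$ and $|e^{-nq}P_n-g|\le e_n$ in a fixed neighborhood of $0$, then $\liminf e_n\log n\ge\pi\beta/2$.
\end{Lem}

\begin{proof}
We may restrict $n$ to a subsequence along which $e_n\log n$ tends to a finite limit $E$. Put $\phi(s)=q(s)-q(0)-\alpha s$, and consider the entire functions
\[F_n(\zeta)=\bigl(P_n(s)e^{-n(q(0)+\alpha s)}-1\bigr)\log n,\qquad s=\frac\zeta{n\log n}.\]
For small real $s$
\begin{equation}
\bigl|F_n(\zeta)-(e^{n\phi(s)}-1)\log n\bigr|\le e^{n\phi(s)}(e_n+C|s|)\log n.\label{Fn}
\end{equation}
In particular, $\limsup|F_n(\zeta)-|\zeta||\le E$ for each fixed real $\zeta$.

Given $\eta\in(0,1)$, choose $\delta\in(0,1)$ so that (\ref{Fn}) and $0\le\phi(s)\le(1+\eta)|s|$ hold on $[-\delta,\delta]$. Since $e^{n\phi}-1\le n\phi e^{n\phi}$, we get
\[|F_n(\zeta)|\le C|\zeta+i|e^{(1+\eta)n|s|},\qquad s\in[-\delta,\delta].\]
Also $\|P_n\|_{[-\delta,\delta]}\le e^{Cn}$, so the Bernstein--Walsh lemma gives $|F_n(\zeta)|\le e^{C'n}$ for complex $|s|\le\delta$.

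In the upper half of the disc $|s|<\delta$ consider the harmonic function
\[\psi(s)=\Re s-\frac2\pi\Im(s\log s)=\Bigl(1-\frac2\pi\arg s\Bigr)\Re s+\frac2\pi\Im s\,\log\frac1{|s|}.\]
It is nonnegative and equals $|s|$ on the diameter. Let $\varpi(s)$ be the harmonic measure of the semicircle, so that $\varpi(s)=O(|s|)$. By the maximum principle
\[\log\left|\frac{F_n(\zeta)}{\zeta+i}\right|\le C+(1+\eta)n\psi(s)+C'n\varpi(s).\]
Uniformly for bounded $\zeta$ with $\Im\zeta\ge0$ we have $n\psi(s)\to(2/\pi)\Im\zeta$ and $n\varpi(s)\to0$. The lower half-plane is covered by symmetry.

Thus a subsequence of $F_n$ converges locally uniformly to an entire function $F$. As $\eta$ is arbitrary, $F$ has exponential type at most $2/\pi$, and $|F(\zeta)-|\zeta||\le E$ on $\bR$. The function $(2/\pi)F(\pi\zeta/2)$ has type at most 1, so $2E/\pi\ge\beta$.
\end{proof}

\section{Proof of Theorem \ref{thhom}}

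Let $p\in\Sigma$. Choose linear coordinates $(t,x)\in\bR\times\bR^d$ in which $p=(1,0)$ and $t=1$ is a supporting hyperplane. Let $W(x)$ be the norm of $(1,x)$. It is convex and Lipschitz, $W(0)=1$, and after scaling $x$ we may assume that
\[W(x)\ge\max(1,2|x|).\]
Put $g(x)=f((1,x)/W(x))$. The formula $P_n(x)=h_n(1,x)$ identifies homogeneous polynomials of degree $n$ with polynomials of degree at most $n$ on $\bR^d$. We have
\[\|g-W^{-n}P_n\|_{\bR^d}\le\|f-h_n\|_\Sigma,\]
with equality when $f$ has the parity of $n$.

\begin{proof}[Proof of the lower estimate]
If there are two supporting hyperplanes at $p$, then $\log W$ has a corner at $0$ along some line. Apply Lemma \ref{lemlower} on that line.
\end{proof}

\begin{proof}[Proof of the upper estimate]
By compactness and an even Lipschitz partition of unity, it is enough to treat large $n$ and functions $f$ supported in a neighborhood of $\{p,-p\}$ that we are free to choose. The field $\log W$ is not convex, and we correct this by a fast decreasing polynomial.

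For odd $\nu\ge3$ let $Y(x)=\pm\mathcal{T}_\nu(|x|)/(\nu|x|)$, with the sign that makes $Y(0)=1$. This is a polynomial of degree $\nu-1$, and
\[Y(x)=1-\frac{\nu^2-1}6|x|^2+O(|x|^4).\]
Furthermore, $|Y|<1$ for $0<|x|\le1$, and $|Y|\le W^\nu/\nu$ for $|x|\ge1$.

Near $0$ the function $\log W$ is a supremum of functions $\log\ell$, where the $\ell$ are affine, at least $1/2$ there, and have bounded gradients. Hence $\log W+C|x|^2$ is convex near $0$ for some $C$. We can therefore fix a large $\nu$, and then a small $\rho>0$, so that
\[Q_0=\log W-\frac1{2\nu}\log Y\]
is finite, continuous and convex on $B(0,\rho)$. Its minimum is $Q_0(0)=0$. There is a $q<1$ with $|Y|\le qW^\nu$ outside $B(0,\rho)$, and there is a $c\in(0,\rho)$ with $Q_0(x)\le|x|/c$ on $B(0,\rho)$. Fix a positive multiple $s$ of $2\nu$ so large that
\[q^{s/(2\nu)}es/c\le1/2.\]

Let $Q=sQ_0$ on $B(0,\rho)$ and $Q=\infty$ elsewhere. For this convex field $\Lambda(0)=0$, so $G_w$ contains a ball $F$ about $0$. We may assume that $g$ vanishes outside $F$. Write $n=sk+j$ with $0\le j<s$. Applying (\ref{upper}) to $gW^j$ we get a polynomial $R$ of degree at most $k$ with
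\begin{equation}
\|gW^j-e^{-kQ}R\|\le C\left(\omega\Bigl(f,\frac1n\Bigr)+\frac{\|f\|}{\log n}\right).\label{last}
\end{equation}
Set $P_n=Y^{sk/(2\nu)}R$. Its degree is at most $sk/2+k\le n$. On $B(0,\rho)$ we have $W^{-n}P_n=W^{-j}e^{-kQ}R$, so (\ref{last}) gives the required estimate there.

On $B(0,c/s)$ we have $Q\le1$, hence $|R|\le C\|f\|e^k$ by (\ref{last}). For $|x|>\rho$ it follows from (\ref{cheb}) that $|R|\le C\|f\|(esW/c)^k$, and so
\[W^{-n}|P_n|\le C\|f\|\,W^{-n+sk/2+k}\bigl(q^{s/(2\nu)}es/c\bigr)^k\le C\|f\|2^{-k}.\]
Since $g$ vanishes for $|x|>\rho$, the proof is complete.
\end{proof}

\end{document}
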